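\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Cointerval resolutions by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dochtermann and Engstr\"om that the edge ideal of a cointerval hypergraph has a minimal cellular resolution by products of simplices. In each multidegree the cells are paired by a single rule, and one triangular change of basis makes exactness evident. The argument uses no homotopy theory, and no induction beyond unwinding the definition. The embedding of the supporting complex in a mixed subdivision is also verified directly.
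\end{abstract}

\section{Introduction}

The \emph{edge ideal} $I_H$ of a $d$--uniform hypergraph $H$ has one squarefree generator for each edge. A free resolution of such an ideal is called \emph{cellular} when it comes from the chain complex of a polyhedral complex labeled by monomials. Extending work of Corso and Nagel \cite{CN} and of Nagel and Reiner \cite{NR}, Dochtermann and Engstr\"om \cite{DE} attached to $H$ a complex $X_H$ of products of simplices, and proved that it supports a minimal resolution of $I_H$ if $H$ is \emph{cointerval}.

In this paper we prove their theorem with elementary linear algebra; see Theorem~\ref{thm:main}. Fix a multidegree, and let $a$ be the lexicographically first edge available in it. Compare a cell with $a$, and at the first place where they differ, insert or delete the entry of $a$. This pairs off the cells. If a cell is weighed by the sum of its entries, then the smaller member of each pair is the unique heaviest facet of the larger. The larger members and their boundaries therefore form a basis, and a complex with such a basis is exact.

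The proof in \cite{DE} passes to face posets, establishes a folding theorem, shows that the cointerval class is closed under induced subgraphs, and obtains contractibility by a double induction. Dochtermann and Mohammadi \cite{DM} recover the resolution as an iterated mapping cone. Braun, Browder and Klee \cite[Section 3]{BBK} give two proofs of a parallel theorem for cointerval simplicial complexes. Their second proof, which adapts to hypergraphs, is the shortest earlier argument that we know. It retracts the face poset to a point through a recursively defined sequence of closure operators, two for each coordinate, and relies on the homotopy theorem for such operators. The proof below needs no face posets, no sequence of intermediate complexes, and no theorem from topology.

Its ingredients do have precedents. Lemma~\ref{lem:swap} is the hypergraph form of the Swapping Lemma of \cite{BBK}, and the idea of moving the coordinates in order to their least values is present in \cite{DE} and \cite{BBK}. For $d=2$ our pairing is, after reversing the order of the vertices, the matching from which Sk\"oldberg \cite{Sk2} builds a contracting homotopy. Cancelling matched basis elements is the principle of discrete and algebraic Morse theory \cite{Fo,Ko,Sk1}. What we add is the pairing in closed form for every $d$, and the observation that the sum of the entries makes it triangular, so that none of this theory has to be invoked.

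Section~\ref{sec:def} fixes notation, and Section~\ref{sec:complex} writes down $X_H$ and its boundary map. The theorem is proved in Section~\ref{sec:res}. Section~\ref{sec:mixed}, which is independent of that proof, treats the embedding of $X_H$ given in \cite{DE}. We close with two remarks in Section~\ref{sec:further}.

\section{Definitions}\label{sec:def}

A \emph{$d$--graph} $H$ is a set of $d$--subsets of $[n]=\{1,\dots,n\}$, called \emph{edges}. We always write an edge as an increasing word $v_1v_2\cdots v_d$. For $d>1$ the \emph{$v$--layer} of $H$ is the $(d-1)$--graph
\[ H_v=\{v_2\cdots v_d \mid v\,v_2\cdots v_d\in H\}. \]

Let $k$ be any field, and give $S=k[x_1,\dots,x_n]$ its ${\mathbb N}^n$--grading. Subsets of $[n]$ are identified with $0/1$ vectors. The edge ideal is
\[ I_H=\langle x_{v_1}\cdots x_{v_d}\mid v_1\cdots v_d\in H\rangle. \]
A graded free resolution $\cdots\to F_1\to F_0\to I_H\to 0$ is \emph{minimal} if the matrices of the maps $F_i\to F_{i-1}$ have entries in $\langle x_1,\dots,x_n\rangle$. In that case the \emph{Betti number} $\beta_{i,\alpha}(I_H)$ counts the generators of $F_i$ of degree $\alpha$. General background can be found in \cite{MS}.

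\section{The labeled complex and its boundary map}\label{sec:complex}

\begin{defn}[\cite{DE}]
The cells of $X_H$ are the tuples $\sigma=(\sigma_1|\cdots|\sigma_d)$ of nonempty subsets of $[n]$ such that $v_1\cdots v_d\in H$ for every choice of $v_i\in\sigma_i$. The cell $\sigma$ is realized as the product of the simplices with vertex sets $\sigma_1,\dots,\sigma_d$.
\end{defn}

We call the $\sigma_i$ the \emph{blocks} of $\sigma$, and their elements its \emph{entries}. Edges are increasing words, so $\max\sigma_i<\min\sigma_{i+1}$. A cell with $s$ entries has dimension $s-d$, and its \emph{label} is the product of the corresponding $s$ variables. The $0$--cells are the edges of $H$. An entry $v$ is \emph{removable} if it is not alone in its block, and the facets of $\sigma$ are the cells $\sigma\setminus v$ with $v$ removable.

The cellular free complex ${\mathcal F}_H$ has the $i$--cells as an $S$--basis of $F_i$, each in the degree of its label. A $0$--cell is mapped to its label in $I_H$, and for the other cells
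\[ \partial\sigma=\sum_{v\ \mathrm{removable}}\pm\,x_v\,(\sigma\setminus v). \]
The signs are the incidence numbers of $X_H$, and all we need to know about them is that $\partial^2=0$. We say that $X_H$ \emph{supports a resolution} of $I_H$ if ${\mathcal F}_H\to I_H\to0$ is exact.

As in \cite{BS}, we test exactness one degree at a time. Let $C$ be the part of ${\mathcal F}_H\to I_H\to 0$ in degree $\alpha\in{\mathbb N}^n$, and let $W=\{v\mid\alpha_v>0\}$. If $W$ contains no edge then $C=0$. Otherwise $C$ has one $k$--basis element for each cell with entries in $W$, namely its monomial multiple of degree $\alpha$, and one more for the monomial $x^\alpha\in I_H$. We name the former by their cells, and regard the latter as the empty cell $\emptyset$. In this basis every $0$--cell has boundary $\emptyset$, and
\begin{equation}\label{eq:boundary}
\partial\sigma=\sum_{v\ \mathrm{removable}}\pm\,(\sigma\setminus v)\qquad\text{if }\dim\sigma>0.
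\end{equation}

\section{Cointerval graphs and their resolutions}\label{sec:res}

\subsection{Cointerval graphs}

\begin{defn}\label{def:coint}
All $1$--graphs are \emph{cointerval}. A $d$--graph $H$ with $d>1$ is \emph{cointerval} if
\begin{itemize}
\item[(1)] its layers are cointerval, and
\item[(2)] $H_j\subseteq H_i$ whenever $i<j$ and $H_i$ is nonempty.
\end{itemize}
\end{defn}

\begin{rem}
In \cite[Definition 4.1]{DE} the inclusion in (2) is required for all vertices $i<j$. The resulting class depends on which vertex set is assigned to a layer; compare \cite[Section 3]{BBK} with \cite[Section 3]{DGP}. Since we compare only nonempty layers, Definition~\ref{def:coint} includes the graphs that are cointerval under any of these conventions.
\end{rem}

Unwinding the recursion gives the one property that we will use.

\begin{lemma}\label{lem:swap}
Let $a_1\cdots a_d$ and $a_1\cdots a_{r-1}v_r\cdots v_d$ be edges of a cointerval $d$--graph $H$, with $a_r<v_r$. Then $a_1\cdots a_r v_{r+1}\cdots v_d$ is an edge.
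\end{lemma}

\begin{proof}
For $r=d$ there is nothing to prove. For $r<d$, let $G$ be obtained from $H$ by taking layers at $a_1,\dots,a_{r-1}$ in turn. It is cointerval by (1), and $G_{a_r}$ is nonempty, so $v_{r+1}\cdots v_d\in G_{v_r}\subseteq G_{a_r}$ by (2).
\end{proof}

\subsection{The minimal resolution}

\begin{thm}[{\cite[Theorem 4.4]{DE}}]\label{thm:main}
If $H$ is a cointerval $d$--graph, then $X_H$ supports a minimal cellular resolution of $I_H$. Hence $\beta_{i,\alpha}(I_H)$ is the number of $i$--cells of $X_H$ with label $x^\alpha$. In particular it vanishes unless $\alpha\subseteq[n]$ and $i=|\alpha|-d$.
\end{thm}

\begin{proof}
Let $C\neq0$ and $W$ be as in Section~\ref{sec:complex}, and let $a=a_1\cdots a_d$ be the lexicographically first edge contained in $W$. Each nonempty cell $\sigma\ne a$ of $C$ can be written uniquely as
\[ \sigma=(a_1|\cdots|a_{r-1}|\sigma_r|\cdots|\sigma_d)\qquad\text{with }\sigma_r\neq\{a_r\}, \]
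and $a_r\le\min\sigma_r$ by the choice of $a$. Call $\sigma$ \emph{upper} if $a_r\in\sigma_r$, and \emph{lower} if not. Deleting $a_r$ from an upper cell leaves a lower cell with the same $r$. Conversely, by Lemma~\ref{lem:swap}, inserting $a_r$ into the $r$th block of a lower cell $\sigma$ gives an upper cell $\sigma^+$ with the same $r$. If we also call $\emptyset$ lower and put $\emptyset^+=a$, the basis of $C$ is partitioned into the pairs $\{\sigma,\sigma^+\}$.

Let the \emph{weight} of a cell be the sum of its entries. For a nonempty lower cell $\sigma$, the blocks of $\sigma^+$ before the $r$th are singletons, so $a_r$ is its smallest removable entry. Thus \eqref{eq:boundary} gives
\begin{equation}\label{eq:triangular}
\partial\sigma^+=\pm\,\sigma+(\text{a combination of cells lighter than }\sigma),
\end{equation}
which is also true for $\sigma=\emptyset$. Replacing every lower cell $\sigma$ by $\partial\sigma^+$ is therefore a triangular change of basis, with diagonal entries $\pm1$. So
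\[ \{\,\sigma^+,\ \partial\sigma^+\mid\sigma\text{ lower}\,\} \]
is a basis of $C$. In this basis the kernel and the image of $\partial$ are both the span of the elements $\partial\sigma^+$, and so $C$ is exact.

The resolution is minimal because its nonzero matrix entries are variables, up to sign. The Betti numbers are then read off from the basis of cells.
\end{proof}

\begin{rem}
The displayed formula in the arXiv version of \cite[Theorem 4.4]{DE} has $|\alpha|-d-1$ in place of $|\alpha|-d$. This is a slip in the indexing, as a generator has $i=0$ and $|\alpha|=d$. The description by faces that accompanies it there is the one proved above.
\end{rem}

\begin{example}
Take $H=\{13,14,23,24,34\}$ and $W=[4]$, so that $a=13$. The thirteen cells of $X_H$ and the empty cell are paired as follows.
\[
\begin{array}{c|ccccccc}
\sigma & \emptyset & (1|4) & (2|3) & (2|4) & (3|4) & (2|34) & (23|4)\\ \hline
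\sigma^+ & (1|3) & (1|34) & (12|3) & (12|4) & (13|4) & (12|34) & (123|4)
\end{array}
\]
The square $(12|34)$ has facets $(2|34)$, $(1|34)$, $(12|4)$ and $(12|3)$, of weights $9$, $8$, $7$ and $6$. Its partner is the heaviest of them.
\end{example}

\section{The embedding in a mixed subdivision}\label{sec:mixed}

Dochtermann and Engstr\"om also place $X_H$ inside a subdivided simplex, by way of the Cayley trick and the staircase triangulation. This too can be checked directly, using the classical northwest corner rule for transportation problems.

Put $m=n-d$, and for $\tau\subseteq[m+1]$ let $\Delta_\tau\subseteq{\mathbb R}^{m+1}$ be the convex hull of the unit vectors $e_j$ with $j\in\tau$. Write $\Delta=\Delta_{[m+1]}$. A \emph{fine mixed subdivision} of $d\Delta$ is a polyhedral subdivision into sums $\Delta_{\tau_1}+\cdots+\Delta_{\tau_d}$ whose summands lie in independent affine subspaces, with two cells intersecting summand by summand. Let $K$ be the complete $d$--graph on $[n]$. For a cell $\sigma$ of $X_K$ set $\tau_i=\{v-i+1\mid v\in\sigma_i\}$.

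\begin{prop}[{\cite[Proposition 5.5]{DE}}]
The sums $\Delta_{\tau_1}+\cdots+\Delta_{\tau_d}$, as $\sigma$ runs over $X_K$, form a fine mixed subdivision of $d\Delta$ isomorphic to $X_K$. For any $d$--graph $H$ on $[n]$, the subcomplex induced by the edges of $H$ is isomorphic to $X_H$.
\end{prop}

\begin{proof}
The tuples that arise are all tuples of nonempty sets $\tau_i\subseteq[m+1]$ with $\max\tau_i\le\min\tau_{i+1}$. A point of $X_K$ is thus a nonnegative $d\times(m+1)$ matrix $q$ with row sums $1$ whose positive entries, read row by row, have weakly increasing column indices. Let $y=\pi(q)\in d\Delta$ be the vector of column sums. The linear map $\pi$ takes the cell $\sigma$ onto $\Delta_{\tau_1}+\cdots+\Delta_{\tau_d}$.

Lay segments whose lengths are the positive entries of $q$ end to end along $[0,d]$, in reading order. Row $i$ fills $[i-1,i]$, and column $j$ fills
\[ J_j=[\,y_1+\cdots+y_{j-1},\ y_1+\cdots+y_j\,]. \]
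So $q_{ij}$ is the length of $[i-1,i]\cap J_j$. Conversely, for any $y\in d\Delta$ these lengths form a point of $X_K$ with column sums $y$. Hence $\pi:X_K\to d\Delta$ is a bijection, and the images of the cells subdivide $d\Delta$. Injectivity makes the summands of each cell independent, and shows that two cells intersect summand by summand. Finally, $X_H$ is by definition the subcomplex of $X_K$ induced by the edges of $H$.
\end{proof}

The maximal cells have $\tau_i=\{b_i,b_i+1,\dots,b_{i+1}\}$ with $1=b_1\le\cdots\le b_{d+1}=m+1$, so this is the staircase subdivision used in \cite{DE}.

\section{Further remarks}\label{sec:further}

\subsection{Coefficients}
The change of basis in Theorem~\ref{thm:main} has determinant $\pm1$. The same proof therefore shows that ${\mathcal F}_H$ resolves $I_H$ when $k$ is any commutative ring.

\subsection{Recovering the topology}
The contractibility of $X_H$ for a nonempty cointerval $H$, which is the main step in \cite{DE}, can be read off from the pairing. Take $W=[n]$, and remove the pairs $\{\sigma,\sigma^+\}$ with $\sigma\ne\emptyset$ in order of decreasing dimension, and within a dimension in order of decreasing weight of $\sigma$. When the turn of $\sigma$ comes, every remaining cell of larger dimension has the form $\rho^+$, where $\rho$ has the same dimension as $\sigma$ and is no heavier. By \eqref{eq:triangular}, the only one of these containing $\sigma$ is $\sigma^+$. Each removal is thus an elementary collapse, and $X_H$ collapses to the point $a$.

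\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and B. Sturmfels, Cellular resolutions of monomial modules, \emph{J. Reine Angew. Math.} 502 (1998), 123--140.

\bibitem{BBK} B. Braun, J. Browder and S. Klee, Cellular resolutions of ideals defined by nondegenerate simplicial homomorphisms, \emph{Israel J. Math.} 196 (2013), 321--344; arXiv:1103.1275.

\bibitem{CN} A. Corso and U. Nagel, Monomial and toric ideals associated to Ferrers graphs, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1371--1395.

\bibitem{DE} A. Dochtermann and A. Engstr\"om, Cellular resolutions of cointerval ideals, \emph{Math. Z.} 270 (2012), 145--163. Statement numbers refer to arXiv:1004.0713.

\bibitem{DGP} A. Dochtermann, B. Goeckner and M. Pavelka, Chordality, syzygies, and shellability for hypergraphic analogues of interval graphs, arXiv:2606.28610.

\bibitem{DM} A. Dochtermann and F. Mohammadi, Cellular resolutions from mapping cones, \emph{J. Combin. Theory Ser. A} 128 (2014), 180--206; arXiv:1311.4599.

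\bibitem{Fo} R. Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{Ko} D. N. Kozlov, Discrete Morse theory for free chain complexes, \emph{C. R. Acad. Sci. Paris, Ser. I} 340 (2005), 867--872.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{NR} U. Nagel and V. Reiner, Betti numbers of monomial ideals and shifted skew shapes, \emph{Electron. J. Combin.} 16(2) (2009), R3.

\bibitem{Sk1} E. Sk\"oldberg, Morse theory from an algebraic viewpoint, \emph{Trans. Amer. Math. Soc.} 358 (2006), 115--129.

\bibitem{Sk2} E. Sk\"oldberg, The minimal resolution of a cointerval edge ideal is multiplicative, arXiv:1609.07356.

\end{thebibliography}

\end{document}
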